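\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\card}{card}

\title{A Short Proof of the Gromov-Wasserstein Formula\\ for Gaussian Transport Plans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Salmona, Delon and Desolneux showed that the Gromov-Wasserstein problem between two Gaussian distributions, with squared Euclidean costs and restricted to Gaussian plans, is solved by matching principal components. We give a short, self-contained proof of their theorem which involves no matrix optimization and no trace inequality. The cost of a Gaussian plan depends only on the covariance of two squared norms. We split each of these into chi-square variables and bound the covariance of two pieces by the Cauchy-Schwarz inequality. The lower bound of the same authors for the unrestricted problem then follows in a few lines.
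\end{abstract}

\section{Introduction}

Optimal transport compares two probability distributions through the cheapest way of moving one onto the other \cite{PC}. Explicit solutions are rare, which accounts for the wide use of the closed form of the $2$-Wasserstein distance between Gaussian measures \cite{DL}. When the distributions live in different spaces, the Gromov-Wasserstein problem \cite{Memoli} looks instead for the plan that least distorts pairwise distances. For $\mu$ on $\R^m$ and $\nu$ on $\R^n$, and with squared Euclidean costs, the distortion of a plan $\pi$ is
\begin{equation}
J(\pi)=\iint\left(\|x-x'\|^2-\|y-y'\|^2\right)^2d\pi(x,y)\,d\pi(x',y'),
\end{equation}
and $GW_2^2(\mu,\nu)$ is the infimum of $J$ over the set $\Pi(\mu,\nu)$ of plans with marginals $\mu$ and $\nu$.

For Gaussian $\mu$ and $\nu$, Salmona, Delon and Desolneux \cite{SDD} introduced the restricted problem
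\begin{equation}\label{eq:problem}\tag{GaussGW}
GGW_2^2(\mu,\nu)=\inf\left\{J(\pi)\ :\ \pi\in\Pi(\mu,\nu),\ \pi\text{ Gaussian on }\R^{m+n}\right\}.
\end{equation}
Their main result \cite[Theorem 4.1]{SDD}, which extends a theorem of Vayer on linear maps \cite{Vayer}, gives its value and an affine optimal map. Huang, Sun and Yang \cite{HSY} recently extended it to elliptical distributions. They also showed that the restriction matters: for non-singular covariances, this map is optimal among all plans only if $m=n$ and the two spectra are proportional. The companion problem with inner product costs is studied in \cite{SDD,Le,Arya}, and on Hilbert spaces in \cite{DPKRG}.

The proof in \cite{SDD} has two stages. The first expands $J(\pi)$ into co-moments of orders $2$ and $4$ and applies Isserlis' formula, which leaves the maximization of $\|K\|_\F^2$ over the admissible cross-covariance matrices $K$. The same maximization problem is reached in \cite{HSY}. The second stage solves it with a Schur complement, Lagrange multipliers on a Stiefel manifold and the Courant-Fischer theorem. The shortest treatment of this stage that we know is that of Le et al.\ \cite{Le}, who take a singular value decomposition of the whitened cross-covariance and invoke von Neumann's trace inequality.

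In this paper, we replace both stages by a direct argument on the random variables $\|X\|^2$ and $\|Y\|^2$, where $(X,Y)\sim\pi$. It uses the variance of a chi-square variable, the independence of uncorrelated jointly Gaussian vectors, and the Cauchy-Schwarz inequality. These are combined through a decomposition into level sets, a classical device that we borrow from the proofs of rearrangement and trace inequalities \cite{LL,Mirsky,Grigorieff}. Section~\ref{sec:gauss} contains the complete proof and compares it with earlier arguments. In Section~\ref{sec:general}, we deduce the lower bound of \cite{SDD} for $GW_2^2(\mu,\nu)$.

\section*{Notations}

\begin{itemize}
\item $\mu=\N(m_0,\Sigma_0)$ and $\nu=\N(m_1,\Sigma_1)$ are Gaussian measures on $\R^m$ and $\R^n$, with $n\le m$. Gaussian measures are allowed to be degenerate.
\item We fix decompositions $\Sigma_0=P_0D_0P_0^T$ and $\Sigma_1=P_1D_1P_1^T$, where $P_0,P_1$ are orthogonal and $D_0=\diag(\alpha_1,\dots,\alpha_m)$, $D_1=\diag(\beta_1,\dots,\beta_n)$ have non-increasing diagonals.
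\item We set $\beta_i=0$ for $n<i\le m$, so that $\alpha$ and $\beta$ are both vectors of $\R^m$.
\item $D_0^{(n)}=\diag(\alpha_1,\dots,\alpha_n)$, and $\tilde I_n$ is any $n\times n$ diagonal matrix with diagonal entries $\pm1$.
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and inner product, $\|\cdot\|_\F$ is the Frobenius norm, and $T\#\mu$ is the image of $\mu$ under the map $T$.
\end{itemize}

\section{Study of the problem restricted to Gaussian plans}\label{sec:gauss}

\begin{theorem}[{\cite[Theorem 4.1]{SDD}}]\label{thm:main}
Assume that $\Sigma_0$ is non-singular. For every choice of $\tilde I_n$, the plan $(I_m,T)\#\mu$ given by
\begin{equation}\label{eq:map}
T(x)=m_1+P_1AP_0^T(x-m_0),\qquad
A=\begin{pmatrix}\tilde I_nD_1^{\frac12}\big(D_0^{(n)}\big)^{-\frac12}&0_{n,m-n}\end{pmatrix},
\end{equation}
solves problem \eqref{eq:problem}, and
\begin{equation}\label{eq:GGW}\tag{GGW}
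GGW_2^2(\mu,\nu)=4(\tr D_0-\tr D_1)^2+8\|\alpha-\beta\|^2 .
\end{equation}
\end{theorem}

In the matrix notation of \cite{SDD}, $\|\alpha-\beta\|^2=\|D_0^{(n)}-D_1\|_\F^2+\|D_0\|_\F^2-\|D_0^{(n)}\|_\F^2$.

The square of a standard normal variable has variance $2$. Hence, for independent standard normal variables $\xi_i$ and real numbers $c_i$,
\begin{equation}\label{eq:chi}
\Var\Big(\sum_i c_i\xi_i^2\Big)=2\sum_i c_i^2 .
\end{equation}
We need one intermediary result, which expresses that a vector of dimension $k$ is correlated with at most $k$ directions of another vector.

\begin{lemma}\label{lem:chi}
Let $\xi\sim\N(0,I_k)$ and $\eta\sim\N(0,I_l)$ be jointly Gaussian. Then
\[
\Cov\left(\|\xi\|^2,\|\eta\|^2\right)\le2\min(k,l).
\]
\end{lemma}

\begin{proof}
By symmetry we may assume $k\le l$. Let $R$ be the orthogonal projection onto the range of the $l\times k$ matrix $\E[\eta\xi^T]$, and let $r\le k$ be its rank. Then $\E[(\eta-R\eta)\xi^T]=0$, so $\eta-R\eta$ is independent of $\xi$. Moreover $\|\eta\|^2=\|R\eta\|^2+\|\eta-R\eta\|^2$, and $\|R\eta\|^2$ is a chi-square variable with $r$ degrees of freedom. By the Cauchy-Schwarz inequality and \eqref{eq:chi},
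\[
\Cov\left(\|\xi\|^2,\|\eta\|^2\right)=\Cov\left(\|\xi\|^2,\|R\eta\|^2\right)\le\sqrt{2k}\sqrt{2r}\le2k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The isometries $x\mapsto P_0^T(x-m_0)$ and $y\mapsto P_1^T(y-m_1)$ preserve both $J$ and the Gaussian character of a plan. We may therefore assume that $\mu=\N(0,D_0)$, $\nu=\N(0,D_1)$ and $T(x)=Ax$.

Let $\pi\in\Pi(\mu,\nu)$ be Gaussian, let $(X,Y)\sim\pi$, and put $Q=\|X\|^2-\|Y\|^2$. The difference of two independent copies of $(X,Y)$ has the law of $\sqrt2\,(X,Y)$, so
\begin{equation}\label{eq:cost}
J(\pi)=4\,\E[Q^2]=4(\tr D_0-\tr D_1)^2+4\Var Q .
\end{equation}
To bound $\Var Q$, observe that, almost surely,
\[
\|X\|^2=\int_0^\infty U_s\,ds,\qquad\|Y\|^2=\int_0^\infty V_t\,dt,\qquad\text{where}\quad
U_s=\sum_{i:\,\alpha_i>s}\frac{X_i^2}{\alpha_i},\quad V_t=\sum_{i:\,\beta_i>t}\frac{Y_i^2}{\beta_i}.
\]
(The integrands are step functions, so these integrals are finite sums.) The variables $U_s$ and $V_t$ are squared norms of standard normal vectors which are jointly Gaussian. Since $\alpha$ and $\beta$ are non-increasing, the two index sets are nested, and the smaller one is their intersection. Lemma~\ref{lem:chi}, whose conclusion is trivial when an index set is empty, thus gives
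\begin{equation}\label{eq:cov}
\begin{split}
\Cov\left(\|X\|^2,\|Y\|^2\right)&=\int_0^\infty\!\!\int_0^\infty\Cov(U_s,V_t)\,ds\,dt\\
&\le2\int_0^\infty\!\!\int_0^\infty\card\{i:\alpha_i>s,\ \beta_i>t\}\,ds\,dt=2\sum_i\alpha_i\beta_i .
\end{split}
\end{equation}
By \eqref{eq:chi}, $\|X\|^2$ and $\|Y\|^2$ have variances $2\|\alpha\|^2$ and $2\|\beta\|^2$. Hence
\begin{equation}\label{eq:var}
\Var Q\ge2\|\alpha\|^2+2\|\beta\|^2-4\langle\alpha,\beta\rangle=2\|\alpha-\beta\|^2 .
\end{equation}
Finally, take $Y=AX$. This defines a Gaussian plan in $\Pi(\mu,\nu)$ because $AD_0A^T=D_1$. For this plan $Q=\sum_{i\le m}(\alpha_i-\beta_i)X_i^2/\alpha_i$, so \eqref{eq:var} is an equality by \eqref{eq:chi}. In view of \eqref{eq:cost}, the plan is optimal and its cost is \eqref{eq:GGW}.
\end{proof}

\paragraph{Case of degenerate measures}
The proof makes no assumption on the rank of $\Sigma_1$, and it uses the invertibility of $\Sigma_0$ only to write the optimal plan as a map. If $\Sigma_0$ is singular, equality in \eqref{eq:var} is reached by $X_i=\sqrt{\alpha_i}\,\xi_i$ for $i\le m$ and $Y_i=\pm\sqrt{\beta_i}\,\xi_i$ for $i\le n$, with $\xi\sim\N(0,I_m)$. Formula \eqref{eq:GGW} therefore holds for all covariance matrices.

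\paragraph{Link with the matrix proofs}
The following comparison plays no role in the proof. For a Gaussian plan with cross-covariance $K$, Isserlis' formula gives $\Cov(\|X\|^2,\|Y\|^2)=2\|K\|_\F^2$. So \eqref{eq:cov} is a probabilistic form of the bound $\|K\|_\F^2\le\sum_i\alpha_i\beta_i$, which is obtained in \cite[Lemma 3.2]{SDD} by constrained optimization and in \cite{Le} from von Neumann's inequality. Lemma~\ref{lem:chi} corresponds to the case of identity covariances. For that case, Arya et al.\ \cite{Arya} gave a proof by a singular value decomposition and the Cauchy-Schwarz inequality.

The integration over level sets in \eqref{eq:cov} is the usual proof of the Hardy-Littlewood rearrangement inequality \cite[Chapter 3]{LL}. As a summation by parts, it is also a step in elementary proofs of von Neumann's inequality \cite{Mirsky,Grigorieff}. The saving here comes from applying this step to the squared norms themselves. One then never has to express the cost in terms of $K$, to describe the admissible matrices $K$, or to factorize them.

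\section{Lower bound for the general problem}\label{sec:general}

Inequality \eqref{eq:var} also yields the bound of \cite{SDD} for plans that need not be Gaussian.

\begin{theorem}[{\cite[Theorem 3.1]{SDD}}]\label{thm:lower}
For all covariance matrices $\Sigma_0$ and $\Sigma_1$,
\begin{equation}\label{eq:LGW}\tag{LGW}
GW_2^2(\mu,\nu)\ge4(\tr D_0-\tr D_1)^2+4\left(\|\alpha\|-\|\beta\|\right)^2+4\|\alpha-\beta\|^2 .
\end{equation}
\end{theorem}

\begin{proof}
As before, assume that $\mu=\N(0,D_0)$ and $\nu=\N(0,D_1)$. Let $Z=(X,Y)$ and $Z'=(X',Y')$ be independent with law $\pi\in\Pi(\mu,\nu)$, and put
\[
Q=\|X\|^2-\|Y\|^2,\qquad Q'=\|X'\|^2-\|Y'\|^2,\qquad B=\langle X,X'\rangle-\langle Y,Y'\rangle .
\]
We expand the cost as in \cite{Vayer,SDD}. Since $\E[B\mid Z]=\E[B\mid Z']=0$,
\begin{equation}\label{eq:general}
J(\pi)=\E\left[(Q+Q'-2B)^2\right]=4(\tr D_0-\tr D_1)^2+2\Var Q+4\,\E[B^2].
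\end{equation}
The Cauchy-Schwarz inequality and \eqref{eq:chi} give $\Var Q\ge2(\|\alpha\|-\|\beta\|)^2$. It remains to show that
\begin{equation}\label{eq:inner}
\E[B^2]\ge\|\alpha-\beta\|^2 .
\end{equation}
Writing $B=\sum_a\varepsilon_aZ_aZ'_a$ with fixed signs $\varepsilon_a$, we see that $\E[B^2]=\sum_{a,b}\varepsilon_a\varepsilon_b\,(\E[Z_aZ_b])^2$ depends only on the covariance matrix of $\pi$. The centered Gaussian measure with this covariance also belongs to $\Pi(\mu,\nu)$, so it suffices to prove \eqref{eq:inner} for Gaussian $\pi$. In that case, comparing \eqref{eq:general} with \eqref{eq:cost} gives $\E[B^2]=\frac12\Var Q$, and \eqref{eq:inner} is \eqref{eq:var}.
\end{proof}

\paragraph{Link with the inner product cost}
For centered $\mu$ and $\nu$, the quantity $\E[B^2]$ is the Gromov-Wasserstein cost of $\pi$ with inner products in place of squared distances. The plan of Theorem~\ref{thm:main} gives equality in \eqref{eq:var}, hence in \eqref{eq:inner}. It therefore minimizes this cost among all plans, which is \cite[Proposition 4.1]{SDD}.

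\section{Conclusion}

We have recovered the solution of the Gromov-Wasserstein problem restricted to Gaussian plans, and the lower bound for the general problem, from one covariance inequality between chi-square variables. The proof also explains the role of principal components. The covariance to be maximized is a positive combination of the terms $\Cov(U_s,V_t)$, and matching the components in decreasing order of variance maximizes all of these terms at once.

\end{document}
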